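\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
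\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}


\title[On the exact controllability of the JMGT equation]{On the exact boundary
controllability of the Jordan-Moore-Gibson-Thompson equation in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
The linear Moore-Gibson-Thompson equation cannot be driven to rest from the boundary,
because it carries a memory variable that does not propagate.
We prove that the nonlinear Jordan-Moore-Gibson-Thompson equation, of which it is the
linearization, is nevertheless locally exactly controllable in every dimension $n\ge 2$.
If the diffusivity of sound is not zero, any two small and sufficiently smooth states are
joined by a classical solution, in any time larger than the time a wave front needs to
cover the diameter of the domain.
The control acts on the whole boundary, and states of size $\delta$ are joined by
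solutions of size $\delta^{1/2-\varepsilon}$.
The result is sharp in several respects: it fails without diffusivity, it fails for the
Kuznetsov nonlinearity if any open portion of a Dirichlet boundary is left uncontrolled,
the exponent $1/2$ cannot be increased, and the time is optimal for balls.
The memory is steered by the interference patterns of nearly parallel high frequency
pulses, whose wave vectors are arranged along a logarithmic spiral.
\end{abstract}

\maketitle

\section{Introduction}
The Jordan-Moore-Gibson-Thompson (JMGT) equation models sound waves of finite amplitude
in a thermally relaxing fluid; see Jordan \cite{jordan} and the recent survey by
Kaltenbacher \cite{kalt-survey}.
With the relaxation time normalized to one, the velocity potential $\psi=\psi(t,x)$ obeys
\begin{equation}\label{e:jmgt}
\psi_{ttt}+\alpha\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t
=\frac{\partial}{\partial t}\big(\kappa\psi_t^2+\sigma|\nabla\psi|^2\big)
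\qquad\text{in $(0,T)\times\Omega$.}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with smooth boundary $\Gamma$, and
$\alpha,b,c>0$, $\kappa,\sigma\ge0$ are constants.
In acoustics $\kappa>0$, and either $\sigma=1$ (Kuznetsov nonlinearity) or $\sigma=0$
(Westervelt nonlinearity).
The choice $\kappa=\sigma=0$ gives the linear Moore-Gibson-Thompson (MGT) equation. We set
\begin{equation*}
\beta=\frac{c^2}{b}\,,\qquad \gamma=\alpha-\beta\,;
\end{equation*}
the parameter $\gamma$ is proportional to the diffusivity of sound.
The state of the system is the triple $\Psi(t)=(\psi,\psi_t,\psi_{tt})(t,\cdot)$, and we
prescribe
\begin{equation}\label{e:data}
\Psi(0)=\Psi^0\,,\qquad \cT\psi=g\quad\text{on $(0,T)\times\Gamma$,}
\end{equation}
where $\cT$ is the Dirichlet or the Neumann trace and $g$ is the control.

Well-posedness, and exponential stability for $\gamma>0$, go back to
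\cite{klm,mmt} for the linear equation and to \cite{klp} for the nonlinear one.
The response to boundary data was studied by Bucci and Pandolfi \cite{bp}, who regarded the
MGT equation as a wave equation with memory, and then in \cite{be,trig}.
Optimal boundary control and boundary stabilization are treated in \cite{bl} and
\cite{bongarti}.
As for controllability, the literature provides the following picture.
\begin{enumerate}
\item[i)]
Displacement and velocity of a linear wave equation with memory can be assigned at a given
time \cite{pandolfi}, but in general the system cannot be brought to rest \cite{ip}.
For the MGT equation on an interval, Lizama and Zamorano \cite{lz2} proved that boundary
controls yield approximate controllability, and neither exact nor null controllability.
\item[ii)]
Controllability to rest is recovered with an interior control whose support {\em moves}
and sweeps the domain; see \cite{lzz,bm} for wave equations with memory, and \cite{lz1} for
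the MGT equation and, locally, for the equation with Westervelt nonlinearity.
\end{enumerate}

\smallskip
Our concern is with what a transducer placed on the boundary can achieve for the
nonlinear model itself.
We show that the obstruction in i) disappears once the quadratic terms are retained.

The reason can be read off from one identity. Let $b=1$, and let $Q$ be the quadratic form
on the right hand side of \eqref{e:jmgt}.
The quantity $z=\psi_{tt}+\gamma\psi_t-\beta\gamma\psi-\Delta\psi-Q$ solves an ordinary
differential equation at each point $x$, which gives
\begin{equation}\label{e:key}
z(0,x)-e^{\beta T}z(T,x)=\int_0^Te^{\beta t}\big(\beta^2\gamma\,\psi+\beta\,Q\big)(t,x)\,dt\,.
\end{equation}
To control the full state one must assign this integral.
A wave that oscillates in space oscillates in time as well, so the linear term averages
out at high frequencies.
On the other hand, two waves with the same time frequency and with wave vectors $k$, $k'$
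contribute to $Q$ a stationary pattern $e^{i(k'-k)\cdot x}$, which survives the integration.
Thus the memory can be written on like a holographic plate.
We use the quadratic term for the high frequencies and the linear term for the low ones;
the latter also compensates for the sign of $Q$.

\subsection{Main results: synopsis}
All solutions in this paper are classical.

\begin{definition}\label{d:trajectory}
A {\em trajectory} is a real function $\psi\in C^3([0,T]\times\overline\Omega)$ that solves
\eqref{e:jmgt}. We say that $\psi$, or the control $g=\cT\psi$, {\em steers} $\Psi(0)$ to
$\Psi(T)$ in time $T$, and that it steers $\Psi(0)$ {\em to rest} if $\Psi(T)=0$.
\end{definition}

A trajectory is uniquely determined by the data \eqref{e:data}
(Appendix~\ref{a:uniqueness}). If it reaches rest, its extension by zero to later times is
again a trajectory.

\begin{theorem}[Local exact controllability]\label{t:main}
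Let $n\ge2$ and assume
\begin{equation*}
\gamma\ne0\,,\qquad \kappa+\sigma>0\,,\qquad T>\frac{\diam\Omega}{\sqrt b}\,.
\end{equation*}
For every integer $r\ge3$ there is an integer $\ell=\ell(r,n)$ with the following property.
Given $\varepsilon\in(0,1/6)$, there exist $\delta_0,C>0$ such that, whenever
$\Psi^0,\Psi^T\in H^\ell(\Omega)^3$ have norm at most $\delta\le\delta_0$, some trajectory
$\psi\in C^r([0,T]\times\overline\Omega)$ steers $\Psi^0$ to $\Psi^T$ in time $T$ and
satisfies
\begin{equation}\label{e:cost}
\|\psi\|_{C^r([0,T]\times\overline\Omega)}\le C\,\delta^{\frac12-\varepsilon}\,.
\end{equation}
\end{theorem}

The second theorem examines the hypotheses and the estimate one at a time.
No smallness is imposed on the controls.

\begin{theorem}[A compendium of obstructions]\label{t:sharp}
Let $\phi$ denote a real function in $C_c^\infty(\Omega)$.
\begin{itemize}
\item[i)] {\rm (Diffusivity).}
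If $\gamma=0$, the state $(0,0,\phi)$ can be steered to rest only if $\phi\ge0$.
\item[ii)] {\rm (Nonlinearity).}
If $\kappa=\sigma=0$, the state $(0,0,\phi)$ can be steered to rest only if $\phi=0$.
\item[iii)] {\rm (Cost).}
Let $T,\varepsilon>0$ and $\ell\ge1$. There is $C>0$ such that for every small $\delta>0$
one can find $\phi$ with $\|\phi\|_{H^\ell}\le\delta$, for which every trajectory steering
$(0,0,\phi)$ to rest in time $T$ satisfies
$\|\psi\|_{H^1((0,T)\times\Omega)}\ge\delta^{\frac12+\varepsilon}/C$.
\item[iv)] {\rm (Control region).}
Let $\sigma>0$ and let $\Gamma_1\subset\Gamma$ be relatively open and nonempty. In the
Neumann case assume also that the second fundamental form of $\Gamma$ is definite on
$\Gamma_1$. There is $\phi$ such that, for all small $\delta>0$, no control that vanishes on
$\Gamma_1$ steers $(0,0,\delta\phi)$ to rest, in any time.
\item[v)] {\rm (Time).}
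If $\Omega$ contains a ball of diameter larger than $\sqrt b\,T$, no state that equals
$(\delta,0,0)$ on this ball, with a constant $\delta\ne0$, can be steered to rest in
time $T$.
\end{itemize}
\end{theorem}

Let $\Gamma_0\subset\Gamma$ be closed. Call \eqref{e:jmgt} {\em locally controllable to rest
from $\Gamma_0$} if there are $T$ and $\ell$ such that every state in $C_c^\infty(\Omega)^3$
with small enough $H^\ell$ norm is steered to rest in time $T$ by a control supported in
$[0,T]\times\Gamma_0$. The two theorems give a characterization.

\begin{corollary}
Let $n\ge2$ and $\sigma>0$. With Dirichlet controls, equation \eqref{e:jmgt} is locally
controllable to rest from $\Gamma_0$ if and only if $\gamma\ne0$ and $\Gamma_0=\Gamma$.
The same holds with Neumann controls if the principal curvatures of $\Gamma$ are positive.
\end{corollary}

\begin{remarks}
1. In particular, the geometric control condition, which governs the wave equation, is not
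sufficient for the JMGT equation.

\noindent
2. Theorem~\ref{t:main} carries over to the pressure formulation
$p_{ttt}+\alpha p_{tt}-c^2\Delta p-b\Delta p_t=\kappa(p^2)_{tt}$.
Given a state $(p_0,p_1,p_2)$, solve
$c^2\Delta\psi_0=p_2+\alpha p_1-b\Delta p_0-2\kappa p_0p_1$ with zero Dirichlet data.
Apply the theorem, with $\sigma=0$, to the states $(\psi_0,p_0,p_1)$, and put $p=\psi_t$.

\noindent
3. The states are required to be considerably smoother than the trajectory: the proof gives
$\ell=12\max(r,10,n)+3n+7$, a value that we have not tried to optimize.
The construction uses $n\ge2$ in an essential way. Assertion v) shows that the lower bound
on $T$ is optimal for balls; we do not claim this for other domains.
\end{remarks}

\smallskip
Several ideas used below have a history. Exploiting the nonlinearity when the
linearization is not controllable is the principle of Coron's return method and of the
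power series method \cite{coron,cc}. Beauchard and Marbach \cite{beauchard-marbach}
recovered infinitely many lost directions at the quadratic order, for a parabolic equation
with a specially designed nonlinearity. Generating a slow field through the quadratic
interaction of fast oscillations is familiar from Nash \cite{nash} and, in control theory,
from Agrachev and Sarychev \cite{as}. The pairing of a strong reference wave with a weak
object wave is borrowed from holography \cite{gabor}. For the propagating part of the
solution we combine a smoothing remainder with a Fredholm argument, in the manner of
Littman \cite{littman}.

The difficulty specific to \eqref{e:jmgt} is that infinitely many patterns have to be
written at once, by waves that are much rougher than the patterns themselves and that all
interact with each other. It is overcome by the choice of wave vectors in
Lemma~\ref{l:spiral}.

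\subsection{Orientation}
Section~\ref{s:prelim} introduces norms adapted to oscillating functions, and a parametrix
for the wave equation.
In Section~\ref{s:memory} we split \eqref{e:jmgt} into a wave equation with memory and an
equation for the integral in \eqref{e:key}, and we develop the linear theory.
Section~\ref{s:packets} deals with wave packets and with the choice of their frequencies.
Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and Theorem~\ref{t:sharp} in
Section~\ref{s:obstructions}.
Appendix~\ref{a:uniqueness} contains the uniqueness result behind
Definition~\ref{d:trajectory}.

\section{Preliminaries on wave equations}\label{s:prelim}
Dividing $x$ by $\sqrt b$, we assume from now on that $b=1$; this replaces $c^2$ by $\beta$
and $\sigma$ by $\sigma/b$. Dividing both $t$ and $x$ by $T$ multiplies $\alpha$, $\beta$,
$\gamma$ by $T$ and leaves $\kappa$, $\sigma$ unchanged. Hence in
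Sections~\ref{s:prelim}--\ref{s:proof} we may work under the following assumptions.

\begin{hypotheses}
$b=T=1$, $\gamma\ne0$, $\kappa+\sigma>0$, $0\in\Omega$ and $\diam\Omega<1$.
\end{hypotheses}

Fix $t_*>0$ and a compact convex set $K$, containing $\overline\Omega$ in its interior, with
$\diam K<1-2t_*$. Fix a real $\chi\in C_c^\infty(\operatorname{int}K)$ equal to $1$ on an
open set $U\supset\overline\Omega$, and a real $\chi_0\in C_c^\infty(U)$ equal to $1$ on
$\Omega$. An identity is said to hold `in $U$' if it holds in $\R\times U$. We put
\begin{equation*}
Z=[0,1]\times K\,,\qquad \cH^m=\{f\in H^m(\R^{1+n})\colon \supp f\subset Z\}\,,\qquad
\cH^\infty=\bigcap_m\cH^m\,.
\end{equation*}
Functions are complex valued. Since $Z$ is convex, $C_c^\infty(\operatorname{int}Z)$ is dense
in $\cH^m$.

We write $\partial=(\partial_t,\nabla)$ and $\jb{\cdot}=1+|\cdot|$.
For $\zeta=(\omega,p)\in\R\times\R^n$ let $e_\zeta=e^{i(\omega t+p\cdot x)}$, and
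\begin{equation*}
|f|_{m,\zeta}=\|e_{-\zeta}f\|_{H^m(\R^{1+n})}\,,\qquad
\|u\|_{m,\zeta}=|u|_{m,\zeta}+|\partial u|_{m,\zeta}\,.
\end{equation*}
With constants independent of $\zeta$ and $\zeta'$,
\begin{align}
|ff'|_{m,\zeta+\zeta'}&\le C|f|_{m,\zeta}\,|f'|_{m,\zeta'}
&&\text{if $m>(n+1)/2$,}\label{e:product}\\
\|u\|_{C^r}&\le C\jb{\zeta}^r|u|_{m,\zeta}
&&\text{if $m>r+(n+1)/2$,}\label{e:embedding}\\
\jb{\zeta}\,|u|_{m,\zeta}&\le C\|u\|_{m+1,\zeta}\,.\label{e:gain}
\end{align}
The first two are the Sobolev product and embedding theorems. The third follows from
$i\zeta\,e_{-\zeta}u=e_{-\zeta}\partial u-\partial(e_{-\zeta}u)$.

\begin{definition}
A bounded linear operator $S$ on $\cH^0$ is {\em admissible} if it commutes with complex
conjugation, maps $\cH^\infty$ into itself, and all its iterated commutators with the
components of $\partial$ are bounded in the $L^2$ norm.
It is {\em regularizing} if moreover it maps $\cH^0$ into $\cH^1$ and the components of
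$\partial S$ are admissible.
\end{definition}

For instance, an integral operator with a smooth real kernel and values in $\cH^\infty$ is
regularizing.

\begin{lemma}\label{l:admissible}
i) Sums and products of admissible operators are admissible, and a product is regularizing
if one of its factors is.

\noindent
ii) If $S$ is admissible, then $|Sf|_{m,\zeta}\le C_m|f|_{m,\zeta}$ for $f\in\cH^m$; if $S$
is regularizing, then $\|Sf\|_{m,\zeta}\le C_m|f|_{m,\zeta}$. The constants do not depend
on $\zeta$.

\noindent
iii) If $S$ is regularizing and has norm less than $1$ on $\cH^0$, then $(I+S)^{-1}$ is
admissible.
\end{lemma}

\begin{proof}
Assertion i) follows from the Leibniz rule for commutators and from
$\partial SS'=S\,\partial S'+[\partial,S]S'$.
The norm $|f|_{m,\zeta}$ is equivalent to
$\sum_{|a|\le m}\|(\partial-i\zeta)^af\|_{L^2}$, uniformly in $\zeta$, and
$[\partial-i\zeta,S]=[\partial,S]$. Commuting $(\partial-i\zeta)^a$ with $S$ gives ii).
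In iii), $S$ maps $\cH^m$ into $\cH^{m+1}$ for every $m$, so that $(I+S)^{-1}$ preserves
$\cH^\infty$. It remains to iterate the identity
$[\partial,(I+S)^{-1}]=-(I+S)^{-1}[\partial,S](I+S)^{-1}$.
\end{proof}

The relevant wave operator is
\begin{equation*}
\Box_\gamma=\Big(\partial_t+\frac\gamma2\Big)^2-\Delta
=e^{-\gamma t/2}\,(\partial_t^2-\Delta)\,e^{\gamma t/2}\,.
\end{equation*}

\begin{proposition}\label{p:parametrix}
There are regularizing operators $E_0$ and $\cK_0$ such that
$\Box_\gamma E_0f=f+\cK_0f$ in $U$, for all $f\in\cH^0$.
\end{proposition}

\begin{proof}
Let $F_\pm$ be the convolution with the fundamental solution of $\Box_\gamma$ supported in
$\pm t\ge|x|$. These fundamental solutions are smooth off the cone $|t|=|x|$, and by the
energy inequality $F_\pm$ map $\cH^0$ continuously into $H^1_{\rm loc}$.
Choose a smooth real function $\vartheta_+(t)$, equal to $1$ for $t\le1-t_*$ and to $0$ for
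$t\ge1-t_*/2$, and let $\vartheta_-(t)=\vartheta_+(1-t)$. Define
\begin{gather*}
Sf=(1-\vartheta_+)f-\chi[\Box_\gamma,\vartheta_+]F_+f\,,\\
E_0f=\chi\,(\vartheta_+F_+f+\vartheta_-F_-Sf)\,,\qquad
\cK_0f=\chi[\Box_\gamma,\vartheta_-]F_-Sf\,.
\end{gather*}
The function $Sf$ is supported in $[1-t_*,1]\times K$, where $\vartheta_-=1$. Hence in $U$
\begin{equation*}
\Box_\gamma E_0f=\vartheta_+f+[\Box_\gamma,\vartheta_+]F_+f+Sf+\cK_0f=f+\cK_0f\,.
\end{equation*}
Since $F_\pm$ commute with $\partial$, taking commutators with $\partial$ only differentiates
the cut-off functions. Thus $S$ is admissible and $E_0$ is regularizing.
Finally, the coefficients of $\chi[\Box_\gamma,\vartheta_-]$ are supported in
$[t_*/2,t_*]\times K$, and $1-2t_*>\diam K$. So $\cK_0$ is the product of $S$ and an
operator with smooth kernel.
\end{proof}

\section{The JMGT equation as an equation with memory}\label{s:memory}
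Equation \eqref{e:jmgt} reads $P\psi=\partial_tQ(\psi)$, where
\begin{equation*}
P=\partial_t^3+\alpha\partial_t^2-(\partial_t+\beta)\Delta\,,\qquad
Q(\psi)=B(\psi,\psi)\,,\qquad B(u,u')=\kappa u_tu'_t+\sigma\nabla u\cdot\nabla u'\,,
\end{equation*}
and $B$ is complex bilinear. A direct computation gives
\begin{equation}\label{e:factor}
P=(\partial_t+\beta)(\Box_\gamma-\gamma_1)+\gamma_0\,,\qquad
\gamma_0=\beta^2\gamma\,,\quad\gamma_1=\beta\gamma+\frac{\gamma^2}4\,.
\end{equation}
Therefore $z=\Box_\gamma\psi-\gamma_1\psi-Q(\psi)$ solves
$z_t+\beta z=-\gamma_0\psi-\beta Q(\psi)$. This yields \eqref{e:key}, as well as
\begin{equation}\label{e:memory}
\Box_\gamma\psi=\gamma_1\psi+Q(\psi)+e^{-\beta t}z(0)
-\int_0^te^{-\beta(t-t')}\big(\gamma_0\psi+\beta Q(\psi)\big)(t')\,dt'\,,
\end{equation}
the nonlinear counterpart of the equation with memory derived in \cite{bp}.

\subsection{A splitting of the equation}
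We need a version of \eqref{e:memory} suited to functions that vanish at both ends of the
time interval. Fix a real $\rho\in C_c^\infty(0,1)$ with $\int e^{\beta t}\rho\,dt=1$.
For $f$ supported in the strip $0\le t\le1$ set
\begin{equation*}
Mf(x)=\int_0^1e^{\beta t}f(t,x)\,dt\,,\qquad
Jf(t)=\int_{-\infty}^te^{-\beta(t-t')}\big(f(t')-\rho(t')Mf\big)\,dt'\,.
\end{equation*}
Then $Jf$ is supported in the same strip, and
\begin{equation}\label{e:splitting}
f=(\partial_t+\beta)Jf+\rho\,Mf\,.
\end{equation}
Both operators act pointwise in $x$. On functions supported in the strip we have
$J(\partial_t+\beta)=I$ and $M(\partial_t+\beta)=0$, whence
\begin{equation}\label{e:JM}
\begin{gathered}
J\partial_t=I-\beta J\,,\qquad M\partial_t=-\beta M\,,\\
JP=\cL:=\Box_\gamma-\gamma_1+\gamma_0J\,,\qquad MP=\gamma_0M\,.
\end{gathered}
\end{equation}
The operator $J$ is admissible, because $[\partial_t,J]=-\rho M$ and
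$[\partial_t,\tilde\rho M]=(\tilde\rho'+\beta\tilde\rho)M$ for all
$\tilde\rho\in C_c^\infty(0,1)$.

Functions of $x$ will be measured in a weighted Wiener algebra. Let $s$ be a positive integer,
to be fixed in Section~\ref{s:proof}, and let $Y$ be the Banach algebra of $2\pi$-periodic
functions $y=\sum_{\xi\in\Z^n}y_\xi e^{i\xi\cdot x}$ with
\begin{equation*}
\|y\|_Y=\sum_\xi\jb{\xi}^s|y_\xi|<\infty\,.
\end{equation*}
Functions supported in $K\subset(-\pi,\pi)^n$ are identified with their periodic extensions.
For a function $h$ defined on $U$ we put $\nn{h}=\|\chi_0h\|_Y$.

\begin{lemma}\label{l:average}
For every integer $N\ge0$, all $\zeta=(\omega,p)$ and all $f\in\cH^{s+n+1+N}$,
\begin{equation*}
\nn{Mf}\le C_N\jb{p}^s\jb{\omega}^{-N}|f|_{s+n+1+N,\zeta}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\chi_0Mf=e^{ip\cdot x}h$, with $h=\chi_0\int e^{(\beta+i\omega)t}e_{-\zeta}f\,dt$.
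After $N$ integrations by parts in $t$ we find
$\|h\|_{H^{s+n+1}}\le C\jb{\omega}^{-N}|f|_{s+n+1+N,\zeta}$.
The Fourier coefficient of $e^{ip\cdot x}h$ of index $\xi$ is bounded by
$C\jb{\xi-p}^{-s-n-1}\|h\|_{H^{s+n+1}}$, and $\jb{\xi}\le\jb{p}\jb{\xi-p}$.
\end{proof}

\subsection{The linear equation}
The hypothesis $\gamma\ne0$ enters through the next lemma.

\begin{lemma}\label{l:confined}
Let $\gamma\ne0$, let $K'\subset\R^n$ be compact, and let $I$ be an open interval of length
larger than $\diam K'$. If a distribution $w$ solves $Pw=0$ in $I\times\R^n$ and is supported
in $I\times K'$, then $w=0$.
\end{lemma}

\begin{proof}
By mollification we may assume $w$ smooth. Fix a unit vector $\theta$. After a translation,
$|\theta\cdot x|\le d$ on $K'$ and $[-d',d']\subset I$, with $d'>d$. The function
$F(t,z)=\int e^{-z\theta\cdot x}w(t,x)\,dx$ is entire in $z\in\mathbb C$. It satisfies
$|\partial_t^jF|\le Ce^{d|\operatorname{Re}z|}$ for $|t|\le d'$, $j\le2$, and it solves the
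ordinary differential equation in $t$ with characteristic polynomial
\begin{equation*}
\pi(\lambda,z)=\lambda^3+\alpha\lambda^2-z^2(\lambda+\beta)\,.
\end{equation*}
The substitution $\lambda=z\nu$ turns $\pi=0$ into $\nu^3-\nu+(\alpha\nu^2-\beta)/z=0$.
So for large $|z|$ the roots are simple and holomorphic, with $\lambda_\pm=\pm z+O(1)$ and
$\lambda_0=-\beta+O(1/z)$. Write
$F=c_+e^{\lambda_+t}+c_-e^{\lambda_-t}+c_0e^{\lambda_0t}$. Then
\begin{equation*}
c_+(z)=e^{-\lambda_+t}\,
\frac{(\partial_t-\lambda_-)(\partial_t-\lambda_0)F}{(\lambda_+-\lambda_-)(\lambda_+-\lambda_0)}\,.
\end{equation*}
Taking $t=\pm d'$ according to the sign of $\operatorname{Re}z$, we get
$|c_+(z)|\le Ce^{-(d'-d)|\operatorname{Re}z|}$. Thus $c_+$ is holomorphic at infinity and
decays exponentially on the real axis, so $c_+=0$. Likewise $c_-=0$, and
$F_t=\lambda_0F$ for large $|z|$.

If $F(t,\cdot)\not\equiv0$ for some $t$, then $\lambda_0=F_t/F$ extends to a meromorphic
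function on $\mathbb C$ with $\pi(\lambda_0(z),z)=0$. Since $\pi$ is monic in $\lambda$, this
function is locally bounded, hence entire; by Liouville's theorem $\lambda_0\equiv-\beta$.
But $\pi(-\beta,z)=\beta^2\gamma\ne0$. Therefore $F=0$ for every $\theta$, and $w=0$.
\end{proof}

\begin{lemma}\label{l:density}
Let $g\in C_c^\infty((0,1)\times\R^n)$, $h\in C_c^\infty(\R^n)$ and $m\ge0$. There are
functions $\varphi\in C_c^\infty((0,1)\times\R^n)$, real if $g$ and $h$ are, for which
\begin{equation*}
\|\chi(\cL\varphi-g)\|_{H^m(\R^{1+n})}+\|\chi(\gamma_0M\varphi-h)\|_{H^m(\R^n)}
\end{equation*}
is arbitrarily small.
\end{lemma}

\begin{proof}
Put $f=(\partial_t+\beta)g+\rho h$, so that $Jf=g$ and $Mf=h$.
Suppose that $w\in H^{-m}(\R^{1+n})$ annihilates all the functions $\chi P\varphi$.
Then $\chi w$ solves the transposed equation in $(0,1)\times\R^n$, and reversal of time turns
the transpose of $P$ into $P$. By Lemma~\ref{l:confined}, $\chi w=0$ there, so $w$
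annihilates $\chi f$. By the Hahn-Banach theorem, $\chi(P\varphi-f)$ can be made arbitrarily
small in $\cH^m$. Now apply $J$ and $M$, use \eqref{e:JM}, and take real parts if needed.
\end{proof}

\begin{proposition}\label{p:linear}
i) There is a regularizing operator $E$ such that $\cL Ef=f$ in $U$ for all $f\in\cH^0$.

\noindent
ii) For every $\xi\in\Z^n$ there are functions $h\in\cH^\infty$ with $\cL h=0$ in $U$, for
which $\nn{\gamma_0Mh-e^{i\xi\cdot x}}$ is arbitrarily small.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:parametrix}, $\cL E_0f=f+\chi\cK_1f$ in $U$, where
$\cK_1=\cK_0+(\gamma_0J-\gamma_1)E_0$ is regularizing, hence compact on $\cH^0$.
Approximate $\cK_1$ in norm by a finite sum $\sum_i(\,\cdot\,,a_i)_{L^2}\,g_i$, with real
$a_i,g_i\in C_c^\infty(\operatorname{int}Z)$, and then approximate $\chi g_i$ by
$\chi\cL\varphi_i$, using Lemma~\ref{l:density}. We obtain regularizing operators
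\begin{equation*}
E_1=E_0-\sum_i(\,\cdot\,,a_i)_{L^2}\,\chi\varphi_i\,,\qquad
\cK=\chi\cK_1-\sum_i(\,\cdot\,,a_i)_{L^2}\,\chi\cL\varphi_i\,,
\end{equation*}
such that $\cK$ has norm less than $1$ on $\cH^0$ and $\cL E_1f=f+\cK f$ in $U$.
By Lemma~\ref{l:admissible}, $E=E_1(I+\cK)^{-1}$ satisfies i).

For ii), use Lemma~\ref{l:density} to make $\chi\cL\varphi$ and
$\chi(\gamma_0M\varphi-e^{i\xi\cdot x})$ small in $H^{s+n+1}$. Then
$h=\chi\varphi-E(\chi\cL\varphi)$ has the required properties, by Lemma~\ref{l:average}.
\end{proof}

We shall use the regularizing operator $\cE$ and the symmetric bilinear map $\Pi$ given by
\begin{equation*}
\cE=E(I-\beta J)\,,\qquad \Pi(u,u')=M(\beta+\gamma_0\cE)B(u,u')\,.
\end{equation*}
The map $\Pi$ will turn out to be the quadratic part of the integral in \eqref{e:key}.

\section{Interaction of wave packets}\label{s:packets}
\subsection{The pattern written by two pulses}
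Fix a real $a\in C_c^\infty(-t_*,t_*)$, $a\not\equiv0$. For $\theta\in S^{n-1}$ let
\begin{equation*}
a_\theta(t,x)=e^{-\gamma t/2}\,a\Big(t-t_*-\theta\cdot x+\min_{x'\in K}\theta\cdot x'\Big)\,,
\qquad
G_\theta(x)=\beta(\kappa+\sigma)\int_\R e^{\beta t}a_\theta^2\,dt\,.
\end{equation*}
Since $\diam K<1-2t_*$, the function $\chi a_\theta$ belongs to $\cH^\infty$: the pulse enters
$K$ after time $0$ and leaves it before time $1$. The function $G_\theta$ is smooth and
positive. Both $a_\theta$ and $G_\theta$ depend on $\theta$ in a Lipschitz way, in every $C^m$
norm on compact sets. In particular
\begin{equation}\label{e:g}
\frac{\chi}{G_\theta}=\sum_{\eta\in\Z^n}g_{\theta,\eta}\,e^{i\eta\cdot x}\,,\qquad
|g_{\theta,\eta}|\le C_N\jb{\eta}^{-N}\quad\text{for all $N$, uniformly in $\theta$.}
\end{equation}
For $k\in\R^n$ with $|k|\ge1$ set $\theta=k/|k|$, $\zeta(k)=(-|k|,k)$, and
\begin{equation*}
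W_k^0=\frac{\chi\,a_\theta}{i|k|}\,e_{\zeta(k)}\,,\qquad
W_k=W_k^0-E(\gamma_0J-\gamma_1)W_k^0\in\cH^\infty\,.
\end{equation*}
In $U$ the function $e^{\gamma t/2}W^0_k$ depends on $t-\theta\cdot x$ only, so
$\Box_\gamma W_k^0=0$ there. Moreover $|W^0_k|_{m,\zeta(k)}\le C_m/|k|$. By
Lemma~\ref{l:admissible} and Proposition~\ref{p:linear}, for every $m$,
\begin{equation}\label{e:packet}
\begin{gathered}
\cL W_k=0\ \text{ in $U$,}\qquad \|W_k\|_{m,\zeta(k)}\le C_m\,,\\
\big|\partial W_k-(-1,\theta)\,\chi a_\theta\,e_{\zeta(k)}\big|_{m,\zeta(k)}\le C_m/|k|\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:pattern}
Let $|k|,|k'|\ge1$, $\theta=k/|k|$, and $(\omega,p)=(|k|-|k'|,k'-k)$.
Then $\nn{\Pi(W_{k'},\overline{W_k})}\le C\jb{p}^s$. If $|\omega|\le1$, then also
\begin{equation*}
\nn{\Pi(W_{k'},\overline{W_k})-G_\theta\,e^{ip\cdot x}}
\le C\jb{p}^s\Big(|\omega|+\frac{\jb{p}}{|k|}+\frac1{\jb{p}}\Big)\,.
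\end{equation*}
\end{lemma}

\begin{proof}
Let $\zeta=(\omega,p)$ and $f=B(W_{k'},\overline{W_k})$. By \eqref{e:packet} and
\eqref{e:product}, $|f|_{m,\zeta}\le C_m$ for all $m$. Lemma~\ref{l:average} gives
$\nn{Mf}\le C\jb{p}^s$ and, with \eqref{e:gain}, $\nn{M\cE f}\le C\jb{p}^{s-1}$.
This proves the first bound.

Let $|\omega|\le1$ and $\theta'=k'/|k'|$. By \eqref{e:packet},
$e_{-\zeta}f=(\kappa+\sigma\theta\cdot\theta')\chi^2a_\theta a_{\theta'}+O(1/|k|)$ in every
$\cH^m$. Moreover $|\theta-\theta'|\le2|p|/|k|$, and $e^{i\omega t}=1+O(|\omega|)$ in
$C^m([0,1])$. Hence
\begin{equation*}
\big|f-(\kappa+\sigma)\chi^2a_\theta^2\,e^{ip\cdot x}\big|_{m,(0,p)}
\le C_m\big(|\omega|+\jb{p}/|k|\big)\,.
\end{equation*}
Apply $\beta M$ and Lemma~\ref{l:average}, and recall that $\chi=1$ on $\supp\chi_0$.
\end{proof}

\subsection{A logarithmic spiral of wave vectors}
We need wave vectors $k_j$ with three properties. Their lengths must be well separated.
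The difference $k_i-k_j$ must be controlled by $|k_i|-|k_j|$, so that an unwanted interaction
which is rough in space is also fast in time. Finally, every large $\xi$ must be nearly
resonant with some $k_j$, that is $|k_j+\xi|\approx|k_j|$, with $|k_j|$ not much larger
than $|\xi|$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the canonical basis of $\R^n$. Let
$\Theta\colon\R\to S^{n-1}$ be the curve of period $2\pi(n-1)$ defined by
\begin{equation*}
\Theta(\tau)=\mathbf e_1\cos\tau+\mathbf e_i\sin\tau\qquad
\text{for $2\pi(i-2)\le\tau\le2\pi(i-1)$,}\quad i=2,\dots,n\,.
\end{equation*}
Put
\begin{equation*}
k(\lambda)=\lambda\,\Theta(\log\lambda)\,,\qquad\lambda_j=j^{4/3}\,,\qquad k_j=k(\lambda_j)
\qquad(\lambda>0,\ j=1,2,\dots)\,.
\end{equation*}
The curve $\Theta$ is $1$-Lipschitz and $k(\cdot)$ is $2$-Lipschitz. Thus $|k_j|=\lambda_j$, and
\begin{equation}\label{e:spiral}
|k_i-k_j|\le2|\lambda_i-\lambda_j|\,,\qquad
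|\lambda_i-\lambda_j|\ge|i-j|\max(i,j)^{1/3}\,.
\end{equation}

\begin{lemma}\label{l:spiral}
There are $R_0\ge1$ and $C$, depending only on $n$, with the following property.
Let $\Lambda\ge1$ and $|\xi|\ge R_0$. There are a unit vector $\theta(\xi)$ and, for every
$\eta$ with $|\eta|\le|\xi|^{1/2}$, an integer $j=j(\xi,\eta)$ such that
\begin{equation*}
\Lambda|\xi|\le j\le C\Lambda|\xi|\,,\qquad
\Big|\frac{k_j}{\lambda_j}-\theta(\xi)\Big|\le\frac C{|\xi|^{1/3}}\,,\qquad
\big|\,|k_j+\xi+\eta|-\lambda_j\big|\le\frac C\Lambda\,.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $i\ge2$ such that the projection of $\xi$ on the plane of $\mathbf e_1,\mathbf e_i$ has
length $d\ge|\xi|/\sqrt n$. While $\Theta$ runs through the unit circle of this plane,
$\Theta\cdot\xi$ is a sinusoid of amplitude $d$, and it has a zero $\tau_*$ at distance at least
$\pi/2$ from both ends of the parameter interval. By periodicity we can take
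\begin{equation*}
1\le\tau_*-\tfrac43\log(\Lambda|\xi|)\le1+2\pi(n-1)\,.
\end{equation*}
Set $\theta(\xi)=\Theta(\tau_*)$ and $p=\xi+\eta$. For $|\tau-\tau_*|\le1$ we have
$e^\tau\ge(\Lambda|\xi|)^{4/3}$, so that
\begin{equation*}
\Theta(\tau)\cdot p+\tfrac12|p|^2e^{-\tau}=\pm d\sin(\tau-\tau_*)+O(|\xi|^{2/3})\,.
\end{equation*}
If $R_0$ is large, this continuous function vanishes at some $\tau$ with
$|\tau-\tau_*|\le C|\xi|^{-1/3}\le1$. For $\lambda=e^\tau$ this means
$2k(\lambda)\cdot p+|p|^2=0$.

Let $j=\lceil\lambda^{3/4}\rceil$. The bounds on $j$ are clear. Also
$0\le\lambda_j-\lambda\le\frac43j^{1/3}$ and $|\log\lambda_j-\tau|\le C/j$, which gives the
second assertion. Finally,
\begin{equation*}
\big|\,|k_j+p|^2-\lambda_j^2\big|=2\,|(k_j-k(\lambda))\cdot p|\le Cj^{1/3}|\xi|\,.
\end{equation*}
Dividing by $|k_j+p|+\lambda_j\ge j^{4/3}$ we obtain the bound $C|\xi|/j\le C/\Lambda$.
\end{proof}

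\section{Exact controllability of the JMGT equation}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We divide the argument into steps.

\smallskip
\paragraph{\bf 0. Parameters and outline.}
We may assume $r\ge\max(10,n)$, and we set
\begin{equation*}
s=3r\,,\qquad m=2s+n+1\,,\qquad\ell=2m+n+5\,.
\end{equation*}
There are two parameters: a threshold $R\ge R_0$ between low and high frequencies, which is
chosen first, and $\delta>0$, which is small depending on $R$ and $\varepsilon$.
Lemma~\ref{l:spiral} is applied with
\begin{equation*}
\Lambda=\delta^{-2\varepsilon/s}\,,
\end{equation*}
and $\delta$ is so small that the last bound in that lemma is at most $1/4$.
Constants denoted by $C$ are independent of $R$ and $\delta$, those denoted by $C_R$ are
independent of $\delta$, and $o(\delta)$ refers to $\delta\to0$ with $R$ fixed.
We shall treat states of norm at most $\delta/(CR)$. Since $R$ is eventually fixed, the theorem
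follows by renaming $\delta$.

To each $y\in Y$ with $\|y\|_Y\le2\delta$ we associate a function that has the prescribed
initial and final states and solves \eqref{e:jmgt} up to a residual $\rho(t)\Phi(y)(x)$.
We show that $\Phi(y)$ is close to $y$, and deduce that it vanishes in $\Omega$ for some $y$.
All estimates are uniform in $y$.

\smallskip
\paragraph{\bf 1. Lifting of the states.}
Extend $\Psi^0$ and $\Psi^T$ to $H^\ell$ functions supported in $K$, by a bounded extension
operator; they are of class $C^{2m+5}$. Differentiating \eqref{e:jmgt} formally in time, we
compute from $\Psi^0$ the values that $\partial_t^j\psi$ must take at $t=0$, for $j\le m+3$.
The $j$-th value is a polynomial, without constant term, in the derivatives of $\Psi^0$ of order
at most $j$. Do the same at $t=1$ with $\Psi^T$. Multiply the two Taylor polynomials by cut-off
functions of $t$ with disjoint supports, equal to $1$ near $t=0$ and $t=1$ respectively, and
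call the sum $\psi^\flat$.

The function $\psi^\flat\in C_c^{m+2}(\R^{1+n})$ is real and has the prescribed states at
$t=0,1$. Let
\begin{equation*}
f=\partial_tQ(\psi^\flat)-P\psi^\flat\quad\text{for $0\le t\le1$,}\qquad f=0\quad\text{otherwise.}
\end{equation*}
All derivatives of $f$ of order at most $m$ vanish at $t=0,1$, so $f\in\cH^m$. By the assumption
on the states,
\begin{equation}\label{e:lift}
\|\psi^\flat\|_{m,0}+|f|_{m,0}\le\delta/R\,.
\end{equation}
We look for $\psi=\psi^\flat+u$, with $u\in C^r(\R^{1+n})$ supported in $Z$. Any such $\psi$ has
the right initial and final states.

It is convenient to use pairs $\bu=(u,\varphi)$, with $u$ supported in $Z$. We identify $u$ with
$(u,0)$, take as norm of a pair the sum of the norms, and put
\begin{equation*}
\bB(\bu,\bu')=B(u,u')+B(u,\varphi')+B(\varphi,u')\,,\qquad
\Pi(\bu,\bu')=M(\beta+\gamma_0\cE)\bB(\bu,\bu')\,.
\end{equation*}
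Note that $\bB(\bu,\bu')$ is supported in $Z$. With $\bu=(u,\psi^\flat)$, the function $\psi$
solves \eqref{e:jmgt} if and only if
\begin{equation}\label{e:residual}
F:=Pu-\partial_t\bB(\bu,\bu)-f
\end{equation}
vanishes for $x\in\Omega$.

\smallskip
\paragraph{\bf 2. The incident waves.}
For $\xi\in\Z^n$ with $|\xi|\le R$, Proposition~\ref{p:linear} provides $h_\xi\in\cH^\infty$ such
that
\begin{equation}\label{e:low}
\cL h_\xi=0\ \text{ in $U$,}\qquad\nn{\gamma_0Mh_\xi-e^{i\xi\cdot x}}\le1/R\,,\qquad
h_{-\xi}=\overline{h_\xi}\,.
\end{equation}
Let $\Xi$ contain exactly one vector from each pair $\pm\xi\in\Z^n$ with $|\xi|>R$. Let $I_j$ be
the finite set of all $(\xi,\eta)\in\Xi\times\Z^n$ with $|\eta|\le|\xi|^{1/2}$ and
$j(\xi,\eta)=j$, and let $\cJ=\{j\colon I_j\ne\emptyset\}$. For $j\in\cJ$ put
\begin{equation*}
\mu_j=j/\Lambda\,,\qquad A_j=\delta^{1/2}\mu_j^{(1-s)/2}\,.
\end{equation*}
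By Lemma~\ref{l:spiral},
\begin{equation}\label{e:mu}
R<|\xi|\le\mu_j\le C|\xi|\quad\text{and}\quad|\xi+\eta|\le2\mu_j\qquad\text{for $(\xi,\eta)\in I_j$.}
\end{equation}
In particular $j\ge\Lambda$ and $A_j\le\delta^{1/2}$. With the coefficients from \eqref{e:g},
define
\begin{align*}
V_j^+&=A_jW_{k_j}+\frac1{2A_j}\sum_{(\xi,\eta)\in I_j}
y_\xi\,g_{\theta(\xi),\eta}\,W_{k_j+\xi+\eta}\,,\\
V_j^-&=A_j\overline{W_{k_j}}+\frac1{2A_j}\sum_{(\xi,\eta)\in I_j}
y_{-\xi}\,\overline{g_{\theta(\xi),\eta}}\;\overline{W_{k_j+\xi+\eta}}\,,\\
v&=\sum_{|\xi|\le R}y_\xi h_\xi+\sum_{j\in\cJ}(V_j^++V_j^-)\,,\qquad
\bv=(v+EJf,\psi^\flat)\,.
\end{align*}
The first term of $V_j^\pm$ is its {\em reference wave}, and the others are its {\em object
waves}. The pair $\bv$ depends affinely on $y$, and it is real if $y$ is real.
Let $q_j=\sum_{I_j}(|y_\xi|+|y_{-\xi}|)|g_{\theta(\xi),\eta}|$. From \eqref{e:g} and \eqref{e:mu},
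\begin{equation}\label{e:mass}
\sum_{j\in\cJ}q_j\mu_j^s\le C\delta\,,\qquad\text{hence}\qquad q_j\le CA_j^2/\mu_j\,.
\end{equation}

We regard $\bv$ as a sum of {\em atoms} $\bv_\iota$, each with a frequency
$\zeta_\iota=(\omega_\iota,p_\iota)$ and a size $w_\iota=\|\bv_\iota\|_{m,\zeta_\iota}$.
The {\em base atom} is $(\sum_{|\xi|\le R}y_\xi h_\xi+EJf,\psi^\flat)$; it has frequency $0$ and
size at most $C_R\delta$. The other atoms are the individual terms of the sums $V_j^\pm$, a
multiple of $W_k$ having frequency $\zeta(k)$ and a multiple of $\overline{W_k}$ frequency
$-\zeta(k)$. For every atom,
\begin{equation}\label{e:cone}
|p_\iota|=|\omega_\iota|\,.
\end{equation}
By \eqref{e:packet} and \eqref{e:mass}, the sizes of the object waves in $V_j^\pm$ add up to at
most $Cq_j/A_j$, and the sizes of all its atoms to at most $CA_j$. These two bounds hold with any
Sobolev index in place of $m$.

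The atoms of $V_j^\pm$ satisfy $|\omega_\iota\pm\lambda_j|\le1/4$. Call two of them
{\em matched} if one belongs to $V_j^+$ and the other to $V_j^-$, for the same $j$. By
\eqref{e:spiral}, unmatched atoms with indices $i,j\in\cJ$ satisfy
\begin{equation}\label{e:gap}
|\omega_\iota+\omega_{\iota'}|\ge\tfrac12\max(i,j)^{1/3}\,.
\end{equation}
Finally, since $\frac{4r}3+\frac{1-s}2=\frac12-\frac r6<-1$,
\begin{equation}\label{e:sigma1}
\Sigma_1:=\sum_\iota w_\iota\jb{\omega_\iota}^r
\le C_R\delta+C\delta^{1/2}\Lambda^{\frac{s-1}2}\sum_{j\ge1}j^{\frac12-\frac r6}
\le C\delta^{\frac12-\varepsilon}
\end{equation}
for small $\delta$.

\smallskip
\paragraph{\bf 3. Solution of the wave equation with memory.}
We solve
\begin{equation}\label{e:fixed}
\bu=\bv+\cE\bB(\bu,\bu)
\end{equation}
by a power series. Define multilinear maps by $\bu_1(\ba)=\ba$ and, for $l\ge2$, by
$\bu_l=\cE\bB_l$, where
\begin{equation*}
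\bB_l(\ba_1,\dots,\ba_l)=\sum_{i=1}^{l-1}
\bB\big(\bu_i(\ba_1,\dots,\ba_i),\bu_{l-i}(\ba_{i+1},\dots,\ba_l)\big)\,.
\end{equation*}
When expanded, $\bB_l$ has at most $4^l$ terms, one for each binary tree with $l$ leaves.
By \eqref{e:product} and Lemma~\ref{l:admissible}, for atoms $\bv_{\iota_1},\dots,\bv_{\iota_l}$
and $\zeta=\zeta_{\iota_1}+\dots+\zeta_{\iota_l}$,
\begin{equation}\label{e:tree}
|\bB_l(\bv_{\iota_1},\dots,\bv_{\iota_l})|_{m,\zeta}
+\|\bu_l(\bv_{\iota_1},\dots,\bv_{\iota_l})\|_{m,\zeta}\le C^l\,w_{\iota_1}\cdots w_{\iota_l}\,.
\end{equation}
We have $\jb{\zeta}\le2^l\prod_i\jb{\omega_{\iota_i}}$. So by \eqref{e:embedding} the series
$\bu=\sum_l\bu_l(\bv,\dots,\bv)$, expanded into atoms, converges absolutely in $C^r$ for small
$\delta$, with
\begin{equation}\label{e:size}
\|\bu\|_{C^r}\le\sum_{l\ge1}(C\Sigma_1)^l\le C\delta^{\frac12-\varepsilon}\,.
\end{equation}
Its sum has the form $\bu=(u,\psi^\flat)$, with $u$ supported in $Z$, and solves \eqref{e:fixed}.

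Since $\cL v=0$ in $U$, we get $\cL u=Jf+(I-\beta J)\bB(\bu,\bu)$ in $U$. By \eqref{e:JM} this
says that the function $F$ in \eqref{e:residual} satisfies $JF=0$ in $U$. Hence, by
\eqref{e:splitting},
\begin{equation}\label{e:F}
F=\rho\,\Phi(y)\quad\text{in $U$,}\qquad\Phi(y):=MF=\gamma_0Mu+\beta M\bB(\bu,\bu)-Mf\,.
\end{equation}
Inserting \eqref{e:fixed} we find $\Phi=\sum_{l\ge1}\Phi_l$, with convergence in $L^2$, where
\begin{gather*}
\Phi_1=\gamma_0Mv+M(\gamma_0EJf-f)\,,\qquad\Phi_2=\Pi(\bv,\bv)\,,\\
\Phi_l=M(\beta+\gamma_0\cE)\bB_l(\bv,\dots,\bv)\qquad(l\ge3)\,.
\end{gather*}

\smallskip
\paragraph{\bf 4a. The linear terms.}
By \eqref{e:lift}, the terms of $\Phi_1$ that contain $f$ have seminorm at most $C\delta/R$.
By Lemma~\ref{l:average}, for every $N>s+1$,
\begin{equation*}
\sum_{j\in\cJ}\nn{MV_j^\pm}\le C_N\sum_{j\ge\Lambda}\lambda_j^{s-N}\le C_N\Lambda^{s+1-N}\,.
\end{equation*}
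This is $o(\delta)$ if $N$ is large, because $\Lambda$ is a negative power of $\delta$.
With \eqref{e:low} we obtain
\begin{equation}\label{e:phi1}
\Big[\!\!\Big[\Phi_1-\sum_{|\xi|\le R}y_\xi e^{i\xi\cdot x}\Big]\!\!\Big]\le C\delta/R+o(\delta)\,.
\end{equation}

\smallskip
\paragraph{\bf 4b. The quadratic terms.}
By Lemma~\ref{l:average} with $N=s$ and \eqref{e:cone}, the pairs that contain the base atom
contribute to $\nn{\Phi_2}$ at most $C_R\delta\,\Sigma_1=o(\delta)$.
For the unmatched pairs we use Lemma~\ref{l:average} with $N=4s+12$, and \eqref{e:gap}. They
contribute at most
\begin{equation*}
C\sum_{i,j\in\cJ}A_iA_j\max(i,j)^{\frac{4s}3-\frac N3}
\le C\delta\sum_{i,j\ge\Lambda}(ij)^{-2}=o(\delta)\,.
\end{equation*}
There remain the matched pairs, that is $2\sum_j\Pi(V_j^+,V_j^-)$, to which we apply
Lemma~\ref{l:pattern}. By \eqref{e:mu}, and since $s\ge3n\ge\frac{3n}2+2$, the pairs of reference
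waves contribute at most
\begin{equation*}
C\sum_{j\in\cJ}A_j^2\le C\delta\sum_{|\xi|>R}\ \sum_{|\eta|\le|\xi|^{1/2}}|\xi|^{1-s}\le C\delta/R\,.
\end{equation*}
By \eqref{e:mu} and \eqref{e:mass}, the pairs of object waves contribute at most
\begin{equation*}
C\sum_{j\in\cJ}A_j^{-2}q_j^2\mu_j^s\le C\sum_{j\in\cJ}q_j\mu_j^{s-1}\le C\delta/R\,.
\end{equation*}
The pairs made of a reference wave and an object wave add up to
\begin{equation*}
\sum_{\xi\in\Xi}\big(y_\xi H_\xi+y_{-\xi}\overline{H_\xi}\big)\,,\qquad
H_\xi=\sum_{|\eta|\le|\xi|^{1/2}}g_{\theta(\xi),\eta}\,
\Pi\big(W_{k_{j(\xi,\eta)}+\xi+\eta},\overline{W_{k_{j(\xi,\eta)}}}\big)\,.
\end{equation*}
For $j=j(\xi,\eta)$ we have $\lambda_j\ge|\xi|^{4/3}$, and $\jb{\xi+\eta}$ is comparable to
$\jb{\xi}$. So Lemmas~\ref{l:pattern} and~\ref{l:spiral} give
\begin{equation*}
\nn{\Pi(W_{k_j+\xi+\eta},\overline{W_{k_j}})-G_{\theta(\xi)}e^{i(\xi+\eta)\cdot x}}
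\le C\jb{\xi}^s\big(\Lambda^{-1}+|\xi|^{-1/3}\big)\,.
\end{equation*}
By \eqref{e:g}, the sum of $g_{\theta(\xi),\eta}G_{\theta(\xi)}e^{i(\xi+\eta)\cdot x}$ over all
$\eta\in\Z^n$ equals $e^{i\xi\cdot x}$ in $U$, and the terms with $|\eta|>|\xi|^{1/2}$ have total
seminorm at most $C\jb{\xi}^{s-1}$. Hence
$\nn{H_\xi-e^{i\xi\cdot x}}\le C\jb{\xi}^s(\Lambda^{-1}+R^{-1/3})$. Altogether,
\begin{equation}\label{e:phi2}
\Big[\!\!\Big[\Phi_2-\sum_{|\xi|>R}y_\xi e^{i\xi\cdot x}\Big]\!\!\Big]
\le C\delta R^{-1/3}+o(\delta)\,.
\end{equation}

\smallskip
\paragraph{\bf 4c. The terms of higher order.}
These terms have to be estimated with $s=3r$ derivatives, whereas \eqref{e:sigma1} controls only
$r$ derivatives of $\bv$. Here we use the first inequality in \eqref{e:spiral}.

If one of the atoms $\iota,\iota'$ belongs to $V_i^+$ and the other to $V_j^-$, and they are not
two matched reference waves, put $\mu(\iota,\iota')=\min(\mu_i,\mu_j)$. In all other cases put
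$\mu(\iota,\iota')=0$. We claim that
\begin{equation}\label{e:geometry}
|p_\iota+p_{\iota'}|\le C\big(\jb{\omega_\iota+\omega_{\iota'}}+\mu(\iota,\iota')\big)\,.
\end{equation}
If $\omega_\iota\omega_{\iota'}\ge0$, this follows from \eqref{e:cone}. For matched reference
waves the left hand side is zero. In the remaining case, by \eqref{e:spiral} and \eqref{e:mu},
\begin{equation*}
|p_\iota+p_{\iota'}|\le2|\lambda_i-\lambda_j|+2\mu_i+2\mu_j\,,\qquad
|\mu_i-\mu_j|\le|\lambda_i-\lambda_j|\le\jb{\omega_\iota+\omega_{\iota'}}\,,
\end{equation*}
and the claim follows. Next,
\begin{equation}\label{e:sigma2}
\Sigma_2:=\sum_{\iota,\iota'}w_\iota w_{\iota'}\,
\frac{\mu(\iota,\iota')^s}{\jb{\omega_\iota+\omega_{\iota'}}^r}\le C\delta\,.
\end{equation}
Indeed, by \eqref{e:mass} the matched pairs contribute at most
$C\sum_j(q_j+q_j^2A_j^{-2})\mu_j^s\le C\delta$. By \eqref{e:gap}, $\mu_j\le j$ and $r\ge10$, the
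unmatched ones contribute at most
\begin{equation*}
C\sum_{i,j\in\cJ}A_iA_j(\mu_i\mu_j)^{s/2}\max(i,j)^{-r/3}
\le C\delta\sum_{i,j\ge1}\max(i,j)^{1-r/3}\le C\delta\,.
\end{equation*}

Now take $l\ge3$ atoms, labelled so that $|\omega_1|\ge|\omega_2|\ge\dots\ge|\omega_l|$. Let
$(\omega,p)$ be the sum of their frequencies, and let $D=l\jb{\omega_3}$. By \eqref{e:cone} and
\eqref{e:geometry},
\begin{equation*}
\jb{\omega_1+\omega_2}\le2\jb{\omega}D\,,\qquad
\jb{p}\le\jb{p_1+p_2}+D\le C\big(\jb{\omega}D+\mu(1,2)\big)\,.
\end{equation*}
Consequently, since $s=3r$,
\begin{align*}
\jb{p}^s\jb{\omega}^{-s}&\le C\big(D^s+\mu(1,2)^s\jb{\omega}^{-r}\big)\\
&\le Cl^s\Big(\jb{\omega_1}^r\jb{\omega_2}^r
+\frac{\mu(1,2)^s}{\jb{\omega_1+\omega_2}^r}\Big)\jb{\omega_3}^r\,.
\end{align*}
We combine this with \eqref{e:tree} and with Lemma~\ref{l:average} for $N=s$, and sum over all
$l$-tuples of atoms. There are at most $l^2$ choices for the positions of the two highest
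frequencies, so
\begin{equation*}
\nn{\Phi_l}\le C^l\,l^{s+2}\big(\Sigma_1^2+\Sigma_2\big)\Sigma_1^{l-2}\,.
\end{equation*}
By \eqref{e:sigma1}, \eqref{e:sigma2} and $\varepsilon<1/6$,
\begin{equation}\label{e:phi3}
\sum_{l\ge3}\nn{\Phi_l}\le C\delta^{\frac32-3\varepsilon}=o(\delta)\,.
\end{equation}

\smallskip
\paragraph{\bf 5. Conclusion.}
Let $\cF(y)=\chi_0\,(y-\Phi(y))$. By \eqref{e:phi1}, \eqref{e:phi2} and \eqref{e:phi3} we have
$\|\cF(y)\|_Y\le C\delta R^{-1/3}+o(\delta)$. Fix $R$ so large that $CR^{-1/3}\le1/4$. Then, for
all small $\delta$,
\begin{equation*}
\|\cF(y)\|_Y\le\delta/2\qquad\text{whenever $\|y\|_Y\le2\delta$.}
\end{equation*}
Let $\|y\|_Y\le\delta$ and $\|y'\|_Y=1$. Since $\bv$ is affine in $y$ and the series in Step~3
converges uniformly, every Fourier coefficient of $\cF(y+zy')$ is a holomorphic function of $z$
in the disc $|z|<\delta$. Cauchy's inequality, applied to the finite partial sums of the Fourier
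series, shows that $\cF$ is Lipschitz with constant $1/2$ on the ball $\|y\|_Y\le\delta$.
Moreover $\cF$ maps real functions to real functions. So it has a real fixed point $y$ in this
ball.

Since $\chi_0=1$ on $\Omega$, the equality $y=\cF(y)$ gives $\Phi(y)=0$ in $\Omega$. By
\eqref{e:F}, the real function $\psi=\psi^\flat+u$ is a trajectory. It steers $\Psi^0$ to
$\Psi^T$, and \eqref{e:size} gives \eqref{e:cost}.
\end{proof}

\section{Obstructions to controllability}\label{s:obstructions}
In this Section $b=1$, while $T$, $\Omega$, $\gamma$ and $\kappa,\sigma\ge0$ are arbitrary.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Suppose that $\psi$ steers $(0,0,\phi)$ to rest in time $T$, and write $Q=Q(\psi)$.
The transform $\hat\psi(\lambda)=\int_0^Te^{-\lambda t}\psi\,dt$ is entire in $\lambda$, and
\begin{equation}\label{e:laplace}
\lambda^2(\lambda+\alpha)\hat\psi-(\lambda+\beta)\Delta\hat\psi=\phi+\lambda\hat Q
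\qquad\text{in $\Omega$.}
\end{equation}
For $\lambda=-\beta$ we recover \eqref{e:key}, in the form
\begin{equation}\label{e:moment0}
\int_0^Te^{\beta t}(\gamma_0\psi+\beta Q)\,dt=\phi\,.
\end{equation}
Let $u_j$, $f_j$, $\pi_j$ be the Taylor coefficients at $\lambda=-\beta$ of $\hat\psi$,
$\lambda\hat Q$, $\lambda^2(\lambda+\alpha)$, respectively. Then $\pi_0=\gamma_0$, and
\eqref{e:laplace} gives
\begin{equation}\label{e:moments}
\gamma_0u_0=\phi+f_0\,,\qquad\Delta u_j=\sum_{i=0}^{j+1}\pi_i\,u_{j+1-i}-f_{j+1}\qquad(j\ge0)\,.
\end{equation}

\smallskip
\paragraph{\bf i) Diffusivity.}
This follows from \eqref{e:moment0}, since $\gamma_0=0$ and $Q\ge0$.

\smallskip
\paragraph{\bf ii) Nonlinearity.}
If $\gamma=0$, then $\phi=0$ by \eqref{e:moment0}. If $\gamma\ne0$, then \eqref{e:moments} shows
by induction that every $u_j$ vanishes outside $\supp\phi$, and hence so does $\psi$. Extended by
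zero, $\psi$ solves $P\psi=0$ in $(0,\infty)\times\R^n$. By Lemma~\ref{l:confined} we get
$\psi=0$, so $\phi=0$.

\smallskip
\paragraph{\bf iii) Cost.}
Let $X=\|\psi\|_{H^1((0,T)\times\Omega)}$, so that $\|u_j\|_{L^1}\le C_jX$ and
$\|f_j\|_{L^1}\le C_jX^2$. We claim that for all $N,j\ge0$, $a\in C_c^\infty(\Omega)$ and
$\mu\ge1$,
\begin{equation}\label{e:oscillation}
\Big|\int_\Omega u_j\,a\,e^{i\mu x_1}dx\Big|\le C_{N,j,a}\big(\mu^{-N}X+X^2\big)\,.
\end{equation}
This is clear for $N=0$. To pass from $N$ to $N+1$, write
\begin{equation*}
ae^{i\mu x_1}=-\mu^{-2}\Delta(ae^{i\mu x_1})
+\big(2i\mu^{-1}\partial_{x_1}a+\mu^{-2}\Delta a\big)e^{i\mu x_1}\,,
\end{equation*}
integrate by parts in the first term, and use \eqref{e:moments}. By the first equality in
\eqref{e:moments}, the bound \eqref{e:oscillation} holds for $\phi$ as well.

Fix a real $a\not\equiv0$. Take $\mu=\delta^{-2\varepsilon/\ell}$ and
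$\phi=c_1\delta^{1+2\varepsilon}a\cos(\mu x_1)$, with a constant $c_1>0$ such that
$\|\phi\|_{H^\ell}\le\delta$. Choose $N$ so that $\mu^{-N}\le\delta^{1/2+\varepsilon}$. For small
$\delta$ we obtain $\delta^{1+2\varepsilon}\le C(\delta^{1/2+\varepsilon}X+X^2)$, and the
assertion follows.

\smallskip
\paragraph{\bf iv) Control region.}
In view of i) we may assume $\gamma\ne0$. Let $\nu$ be the outer unit normal, $x_*\in\Gamma_1$,
and let $\mathrm B(x,d)$ denote the open ball of centre $x$ and radius $d$. Take $d>0$ so small
that $\Gamma_*=\Gamma\cap\mathrm B(x_*,8d)$ is a connected subset of $\Gamma_1$ containing a point
$x'$ with $|x'-x_*|=4d$, and that the segment $S=x_*+[0,2d]\,\nu(x_*)$ does not meet $\Omega$.
Take $d_0<d/2$ so small that $\mathrm B(x_0,d_0)\subset\Omega$, where $x_0=x_*-d_0\nu(x_*)$. Let
$\phi\in C_c^\infty(\mathrm B(x_0,d_0))$ be radial about $x_0$ and not identically zero.

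Suppose that $\psi$ steers $(0,0,\delta\phi)$ to rest, with $\cT\psi=0$ on $\Gamma_1$. Extending
$\psi$ by zero in time, we can assume $T>d$. We claim that
\begin{equation}\label{e:cauchy}
\psi=0\quad\text{and}\quad\nabla\psi=0\qquad\text{on $[0,d]\times\Gamma_*$.}
\end{equation}
The integral in \eqref{e:moment0} vanishes near $\Gamma$. In the Dirichlet case its integrand on
$\Gamma_1$ is $\beta\sigma e^{\beta t}|\nabla\psi|^2$, and \eqref{e:cauchy} follows.
In the Neumann case $\nabla\psi$ is tangent to $\Gamma_1$. Differentiating $\nu\cdot\nabla\psi=0$
along this vector, we find
\begin{equation*}
\partial_\nu(\gamma_0\psi+\beta Q)=-2\beta\sigma\,\mathrm{II}(\nabla\psi,\nabla\psi)
\qquad\text{on $\Gamma_1$,}
\end{equation*}
where $\mathrm{II}$ is the second fundamental form. So the normal derivative of \eqref{e:moment0}
yields $\nabla\psi=0$ on $\Gamma_1$, and $\psi(t,\cdot)$ is constant on $\Gamma_*$. The initial
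state vanishes in $\mathrm B(x',d)$, hence $\psi(t,x')=0$ for $t\le d$ by
Lemma~\ref{l:uniqueness}. This proves \eqref{e:cauchy}.

By \eqref{e:cauchy}, the extension of $\psi$ by zero outside $\Omega$ is a $C^{1,1}$ solution of
\eqref{e:memory} in $[0,d]\times\mathrm B(x_*,8d)$. By Lemma~\ref{l:uniqueness}, for small
$\delta$ it coincides in $[0,d]\times\mathrm B(x_*,6d)$ with the solution $\delta w+O(\delta^2)$
of the problem in the whole space. If this happened along a sequence $\delta\to0$, then $w$ would
vanish on $[0,d]\times S$. But $w$ is radial about $x_0$, and it vanishes for $|x-x_0|\ge d_0+t$.
So for $0<t<d$ it would be supported in the closure of $\mathrm B(x_0,d_0)$, whose diameter is
less than $d$. Lemma~\ref{l:confined} would give $w=0$, contrary to $w_{tt}(0)=\phi$.

\smallskip
\paragraph{\bf v) Time.}
Let $x_0$ be the centre of the ball, whose radius exceeds $T/2$. Constants solve \eqref{e:jmgt},
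so Lemma~\ref{l:uniqueness} gives $\psi(T/2,x_0)=\delta$. If $\Psi(T)=0$, the same lemma applied
backward from $t=T$ gives $\psi(T/2,x_0)=0$, a contradiction.
\end{proof}

\appendix
\section{Justification of Definition~\ref{d:trajectory}}\label{a:uniqueness}
We record two standard consequences of \eqref{e:memory}, with $b=1$. The first, applied to a
large cone, shows that a trajectory is the only classical solution of
\eqref{e:jmgt}--\eqref{e:data} with its initial state and its control.

\begin{lemma}\label{l:uniqueness}
i) Let $\mathcal O$ be $\Omega$ or $\R^n$, and let
\begin{equation*}
\mathcal C=\{(t,x)\colon\ 0\le t\le t_1\,,\ x\in\overline{\mathcal O}\,,\ |x-x_0|\le d-t\}\,.
\end{equation*}
Consider two real $C^{1,1}$ solutions of \eqref{e:memory} in $\mathcal C$, with the same values
of $\psi$, $\psi_t$, $z$ at $t=0$ and, if $\mathcal O=\Omega$, the same $\cT\psi$ at the points
of $\mathcal C$ with $x\in\Gamma$. Then they coincide. The same holds backward in time.

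\noindent
ii) Let $\phi\in C_c^\infty(\R^n)$ and $t_1>0$. For small $\delta$, equation \eqref{e:memory} has
a $C^2$ solution in $[0,t_1]\times\R^n$ with initial state $(0,0,\delta\phi)$. It equals
$\delta w+O(\delta^2)$ uniformly, where $Pw=0$ and $w$ has initial state $(0,0,\phi)$.
\end{lemma}

\begin{proof}
i) The first derivatives of both solutions are bounded, so their difference $u$ satisfies
\begin{equation*}
|u_{tt}-\Delta u|\le C\big(|u|+|\partial u|\big)+C\int_0^t\big(|u|+|\partial u|\big)\,dt'\,.
\end{equation*}
Let $e(t)$ be the integral of $u^2+|\partial u|^2$ over the section of $\mathcal C$ at time $t$.
In the energy identity for the wave operator, the flux through the lateral surface of the cone
has the favourable sign, and the flux $u_t\,\partial_\nu u$ through $\Gamma$ vanishes. Since the
sections shrink, $e(t)\le C\int_0^te(t')\,dt'$, and $e=0$ by Gronwall's lemma. The signs of
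$\beta$ and $\gamma$ play no role, so time can be reversed.

ii) Here $\psi(0)=\psi_t(0)=0$ and $z(0)=\delta\phi$. For $m>n/2+2$, the energy inequality and
Gronwall's lemma solve the linear part of \eqref{e:memory} in
$C([0,t_1];H^{m+1})\cap C^1([0,t_1];H^m)$, for sources in $C([0,t_1];H^m)$. The form $B$ is
bounded from the former space to the latter. The contraction principle in a ball of radius
$C\delta$ gives the solution and its expansion.
\end{proof}

\end{document}
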